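# How far supergravity describes the BPS states of N = 4 super-Yang-Mills

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine, to within two units of charge, where the one-loop 1/16-BPS spectrum of U(N) N = 4 super-Yang-Mills stops consisting of supergravity states on $AdS_5\times S^5$. Let $D$ be the number of fields in an operator plus its two angular momenta. For every $N$ we prove that all BPS classes with $D\le 2N+2$ are multi-gravitons. This is twice the range in which trace relations are absent. For every $N\ge40$ we construct a class with $D=2N+5$ that is not a multi-graviton, by placing the known SU(2) threshold state on two coincident giant gravitons. In the grading of the superconformal index, the first non-graviton state therefore has level between $4N+6$ and $4N+14$. The earlier bounds at large $N$ were about $2N$ and $52N$.

## 1. General idea

Maldacena [1] argued that the Hilbert space of N = 4 super-Yang-Mills contains, at large $N$, the states of supergravity on $AdS_5\times S^5$. The argument does not say how far up the spectrum these states are the only ones. We answer that question for states preserving two supercharges.

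At one loop such states form the cohomology of a classical supercharge $Q$ [2,3]. At $N=\infty$ this cohomology is the Fock space of BPS supergravitons. At finite $N$ we call a class a *graviton* class if it comes from that Fock space, and *fortuitous* otherwise [4]. Black hole microstates are expected to be fortuitous.

We use two gradings preserved by $Q$, the degree and the level,
$$D=L+J_1+J_2,\qquad j=2E+J_1+J_2 .$$
Here $L$ is the number of fields and $E$ is the classical dimension. Let $D_*$ and $j_*$ be their smallest values on fortuitous classes. Our result is
$$2N+3\le D_*\le 2N+5,\qquad 4N+6\le j_*\le 4N+14 . \tag{1.1}$$
The lower bounds hold for all $N$ and in every charge sector. The upper bounds hold for $N\ge 40$. Both apply to U(N) and to SU(N).

The only earlier lower bound we know for general $N$ is $D_*>N$, or $j_*>2N$, which follows from the absence of trace relations. The first fortuitous class was found for SU(2) at $j=24$ [5,6], and was later dressed by a brane in SU(3) [8]. In the BMN sector, which has no gauginos or derivatives, the thresholds for $N=2,3,4$ are $j=6N+12$ [9]. The closest work is that of de Mello Koch, Kim and Liu [10]. They constructed fortuitous classes for every $N\geq3$, the lightest at $j=52N-80$, and left the minimal charge open.

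The picture behind (1.1) is the following. Trace relations are associated with giant gravitons, each of which costs about $N$ units of degree. One giant carries an abelian theory, and it can only remove graviton states. Two giants carry a U(2) theory, whose own fortuitous states produce fortuitous states of the U(N) theory.

The description of giants by determinants with open strings attached, and its relation to trace relations, come from [11,12,13]. From homological stability we borrow the idea of combining all ranks into one ring [14]. The use of local cohomology together with Bott's theorem follows the approach of [15].

All our statements concern the classical $Q$-cohomology. Higher loops can lift classes [22], and we do not show that the new ones survive. The lower bounds use only standard algebra. The upper bounds also use two published facts about SU(2), stated in section 4.2.

Section 2 sets up the problem. Section 3 proves the lower bounds and section 4 the upper bounds. Section 5 comments on the giant graviton expansion, and the appendix contains three facts about operators at large finite rank.

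## 2. BPS operators, closed strings and open strings

Let $A$ be the algebra of polynomials in some even and odd coordinates. Introduce a letter $\Psi_a$ for each nonconstant monomial $a$, with parities such that $\Psi=\sum a\Psi_a$ is odd, and set
$$Q\Psi=\Psi^2 .$$
The gauge theory corresponds to $A=\mathbb C[z_1,z_2]\otimes\Lambda[\theta_1,\theta_2,\theta_3]$ [3]. The coefficients of the $\theta_i$ are the scalars $\phi_i$, and those of the $z_a$ are the gauginos. The supercharge preserves the degree in each coordinate. The total degree is $D$, and $j=2D+D_z$, where $D_z$ is the degree in the $z$'s. The BMN sector is $D_z=0$.

We use the following notation.

- $W$ is the span of the letters, $B$ the free algebra on $W$, and $B_+$ the span of nonempty words.
- $B_\natural=B_+/[B,B]$ is the space of single traces, and $C_\infty=\mathrm{Sym}\,B_\natural$.
- $C_N$ is the space of invariant polynomials in $N\times N$ letters.
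- $S=C_1=\mathrm{Sym}\,W$, on which $Q=0$.

Commutators, symmetric and exterior powers, and duals are all graded. We study
$$F_N=H(C_N)/\mathrm{im}\,H(C_\infty).$$
Splitting each letter into its trace and traceless part shows that $F_N$ is its SU(N) counterpart tensored with $S$. The two groups therefore have the same thresholds.

We need four standard facts.

**(a)** At length $n$, $C_\infty=(W^{\otimes n}\otimes\mathbb C[S_n])_{S_n}$. The quotient $C_N$ keeps the blocks $\mathrm{End}[\lambda]$ of $\mathbb C[S_n]$ for which $\lambda$ has at most $N$ rows. The kernel is the ideal generated by the $\mathrm{Alt}_{N+1}$. Here $\mathrm{Alt}_k(w_1,\dots,w_k)$ is the alternating sum over $S_k$ of the multi-traces of $k$ nonempty words [16].

**(b)** $H(B)$ is the free graded-commutative algebra on the letters of degree one. This is Koszul duality.

**(c)** The map $H(B_\natural)\to S$ is injective. Indeed, $H(B_\natural)$ is dual to the reduced cyclic homology of $A$. This consists of forms modulo exact forms, and is spanned by totally antisymmetrized chains [3,17].

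**(d)** In degree $D$, these complexes are polynomial functors of the superspace of coordinates. So $F_N$ is a sum of Schur functors with $D$ boxes, with multiplicities independent of $A$. Each such functor is nonzero on a purely odd space of dimension at least $D$ [18].

Now fix a scalar $x=\Psi_\theta$. Call a word *open* if it neither begins nor ends with $x$; the empty word is open. Open words form a basis of the complex
$$B_x=B/(xB+Bx).$$
If we adjoin $x^{-1}$, the new single traces are $\mathrm{tr}(x^{-1}w_1\cdots x^{-1}w_k)$ with the $w_i$ open. They describe open strings attached to $\det x$.

To compute $H(B_x)$, use the exact sequence
$$0\to B_+/xB\xrightarrow{\ \cdot x\ }B/xB\to B_x\to0 .$$
By (b), $H(B/xB)$ consists of the polynomials $\omega$ in the degree-one letters $v\ne x$, and the first map vanishes on cohomology. Hence $H(B_x)$ consists of the classes $\omega$, together with one class $\iota\omega$ for each nonconstant $\omega$.

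Here $\iota$ is the odd derivation sending $v$ to the letter $\tilde v$ with $Q\tilde v=[v,x]$, so that $Q\iota\omega=[\omega,x]$. The image of $\iota\omega$ in $S$ is $\sum\tilde v\,\partial\omega/\partial v$. Therefore
$$H(B_x)\to S/xS\quad\text{is injective.} \tag{2.1}$$

## 3. One giant graviton, $D\le 2N+2$

By (d) it suffices to treat $A=\Lambda[\theta_1,\dots,\theta_d]$ for all $d\ge2$. The letters of degree one are then the scalars $\phi_1,\dots,\phi_d$. We call their span $V$.

### 3.1 The ring of all ranks

Let $K_N$ be the kernel of the surjection $C_N\to C_{N-1}$, with $K_0=\mathbb C$. Restriction to block-diagonal matrices sends $K_{N+N'}$ to $K_N\otimes K_{N'}$. This makes
$$\mathcal R=\bigoplus_N K_N^*$$
a graded-commutative algebra with a differential. Elements of rank one are cycles. We will show that their products span $H(\mathcal R)$ whenever
$$\delta\equiv 2N-D\ge0 .$$

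We first realize $\mathcal R$ as a ring of functions. The $\mathrm{Alt}_k$ span $C_\infty$, since $\mathrm{Alt}_k$ is a product of $k$ traces plus terms with fewer traces. Also, $\mathrm{Alt}_k\cdot\mathrm{tr}\,w$ is a sum of terms $\mathrm{Alt}_k$ and $\mathrm{Alt}_{k+1}$. By (a), $K_N$ is therefore spanned by the $\mathrm{Alt}_N$.

These are the coefficients of $\det e$, where $e=\sum e_w w$ is a generic even element of $B_+$. So
$$u\mapsto\langle u,\det e\rangle \tag{3.1}$$
embeds $\mathcal R$ in the polynomials in the $e_w$ (compare [12]). The embedding respects products, because determinants multiply over blocks. The differential is induced by the action of $Q$ on $e$. This construction works for any $A$.

Write $p_i=e_{\phi_i}$. These are elements of $\mathcal R$ of rank one, with $\delta=1$. We regard $\mathcal R$ as a complex of sheaves on $V=\mathrm{Spec}\,\mathbb C[p]$, and put $U=V\setminus 0$.

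### 3.2 Removing the origin

We claim that the local cohomology of the $\mathbb C[p]$-module $\mathcal R$ at $p=0$ lies in $\delta\le-2$. The differential plays no role in this claim.

Let $\mathcal R^{(r)}$ be the part of $\mathcal R$ whose length $n$ exceeds its rank by $r$. It is a module over $\mathrm{Sym}\,W^*$. By (a), its piece of length $n$ is
$$\Big(W^{*\otimes n}\otimes\bigoplus_{\mu\vdash r}[n-r,\mu]\otimes[n-r,\mu]\Big)_{S_n}. \tag{3.2}$$
We have transposed the diagrams by twisting both factors with the sign representation. Multiplication by $W^*$ extends functions on $S_n$ by zero to $S_{n+1}$. Up to nonzero scalars, it therefore acts on both factors by the inclusion $[n-r,\mu]\subset[n+1-r,\mu]$.

Consider the chessboard complex, whose simplices are the partial injections from $\{1,\dots,r\}$ to $\{1,\dots,n\}$. For $n\ge 2r-1$ its reduced homology is concentrated in the top degree [19]. Its top cycles $Z_n$ are the functions on injective $r$-tuples whose sum over any one entry vanishes. We have
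$$Z_n=\bigoplus_{\mu\vdash r}[\mu]\otimes[n-r,\mu].$$

To see this, note that by Pieri's rule these summands occur once in the functions on $r$-tuples and do not occur on $(r-1)$-tuples. So they are cycles. Every other summand has a longer first row, and hence contains a function invariant under all permutations fixing some set $I$ of $r-1$ points. Such a function cannot be a nonzero cycle. Summing over an entry outside $I$ expresses each of its values through values with fewer entries outside $I$, and induction gives zero.

Thus $\mathcal R^{(r)}$ is a direct summand of the module built from $Z_n\otimes Z_n$ as in (3.2). Apply the same construction to the tensor square of the augmented chessboard chain complex. Each term is a free $\mathrm{Sym}\,W^*$-module, generated in length at most $2r$, because two partial injections use at most $2r$ points. Homology other than $Z_n\otimes Z_n$ occurs only for $n\le2r-2$.

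On all these modules
$$\delta=-2r+\sum_{\rm letters}(2-\deg),$$
and only the scalars contribute positively, by one each. The terms are therefore free over $\mathbb C[p]$ on generators with $\delta\le0$, so their local cohomology lies in $\delta\le-d$. The extra homology lies in $\delta\le-2$. It is consequently $p$-torsion and equals its own local cohomology. This proves the claim.

The augmented Čech complex of $\mathcal R$ is thus exact for $\delta\ge0$. Restoring the differential, we find
$$H(\mathcal R)=\mathbb H(U,\mathcal R)\qquad\text{for }\delta\ge0. \tag{3.3}$$

### 3.3 Fluctuations of a determinant

Write $B_+=V\oplus B'$, where $B'$ is spanned by the remaining words. Filter the functions (3.1) by their order of vanishing along $V$. The differential preserves this filtration. At fixed $N$ and $D$ the filtration is finite, even after inverting a $p_i$, because each coordinate on $B'$ contributes at least one to $D-N$.

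The determinant is invariant under the variations $e\to e+\epsilon[b,e]$ and $e\to e+\epsilon\, e[b,b']$. So the leading term of an element of $\mathcal R$ at a point $p\in U$ is a polynomial on
$$\mathcal L_p=B'/([B,p]+p[B,B]).$$
These spaces form a $GL_d$-equivariant complex of bundles $\mathcal L$ on $U$. Since $U$ is a single orbit, we may work at $p=x=\phi_1$.

The space $\mathcal L_x$ is spanned by open words and by words $xb$ with $b\in B_\natural$. The map $w\mapsto\mathrm{tr}(x^{-1}w)$ sends these to independent traces. It is therefore injective on $\mathcal L_x$, and there is an exact sequence
$$0\to B_\natural\xrightarrow{\ x\cdot\ }\mathcal L_x\to B_x/\langle1,\phi_2,\dots,\phi_d\rangle\to0 . \tag{3.4}$$

The derivative of $\det e$ at $e=x$ in the direction $w$ is $\det x\,\mathrm{tr}(x^{-1}w)$. If $w\neq0$ in $\mathcal L_x$, this is nonzero at large rank, by part (i) of the appendix. Hence the linear leading terms span $\mathcal L_x^*$. Taking products gives
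$$\mathrm{gr}\,\mathcal R|_U=\mathrm{Sym}\,\mathcal L^* .$$

Let $S'\subset S$ be spanned by the monomials of degree at least two. Making the letters commute defines a map $\mathcal L_x\to S'$. It is injective on the cohomology of the two ends of (3.4), by (c) and (2.1), and hence on $H(\mathcal L_x)$. Dually, we get an exact sequence of bundles
$$0\to\mathcal K\to\mathcal E\to\mathcal N\to0,\qquad \mathcal E=S'^*\otimes\mathcal O_U,\quad \mathcal N=H(\mathcal L^*).$$
The cohomology sheaf of $\mathrm{Sym}^k\mathcal L^*$ is $\mathrm{Sym}^k\mathcal N$. The global sections of $\mathrm{Sym}\,\mathcal E$ are the polynomials in elements of rank one.

### 3.4 Vanishing of higher cohomology

Resolve $\mathrm{Sym}^k\mathcal N$ by the Koszul complex with terms $\Lambda^i\mathcal K\otimes\mathrm{Sym}^{k-i}\mathcal E$.

Every word in the scalars is closed. So each weight of $\mathcal K_x$ belongs to a monomial containing a letter of degree at least two. Such a monomial involves at least two different $\theta$'s.

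Consider $\Lambda^i\mathcal K$ as a homogeneous bundle on $\mathbb P^{d-1}$. An irreducible composition factor is labelled by the $\theta$-degrees $(n_1;\,n_2\ge\dots\ge n_d)$ of a product of $i$ such monomials. At rank $N$ it is twisted by $\mathcal O(N-i)$. Its weight is then $(n_1+N-i;\,n_2,\dots,n_d)$, and $D=N-i+\sum n_l$.

By Bott's theorem [20], this bundle can have cohomology in degree $q\ge1$ only if
$$n_1+N-i\le n_{q+1}-q-1 .$$
In that case
$$\delta=N+i-\sum_l n_l\ \le\ 2i-q-1-\Big(2n_1+\sum_{l\ne1,\,q+1}n_l\Big)\ \le\ i-q-1 .$$
The last inequality holds because each of the $i$ monomials contains some $\theta$ other than $\theta_{q+1}$. Tensoring with $\mathrm{Sym}\,\mathcal E$ cannot raise $\delta$.

So for $\delta\ge0$ the $i$-th Koszul term has no cohomology in degrees $q\ge\max(i,1)$. It follows that $\mathrm{Sym}^k\mathcal N$ has no higher cohomology, and that all its sections come from $\mathrm{Sym}^k\mathcal E$.

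Every class in $\mathbb H(U,\mathrm{gr}^k\mathcal R)$ is thus the leading term of a polynomial in rank-one elements, and such a polynomial is a cycle. Descending induction on $k$, together with (3.3), shows that these polynomials span $H(\mathcal R)$ for $\delta\ge0$.

Products of rank-one functionals see only diagonal matrices. So a nonzero class in $H(K_N)$ with $D\le2N$ is nonzero on diagonal matrices. Exact operators vanish there, and hence $H(K_N)\to H(C_N)$ is injective. By the long exact sequence, $H(C_N)\to H(C_{N-1})$ is surjective for $D\le2N$.

We apply this at ranks $N+1,N+2,\dots$, until the rank reaches $D$ and the complex agrees with $C_\infty$. We conclude that

*for every $N$, every $Q$-cohomology class with $D\le2N+2$ is a graviton class.*

Since $j\ge2D$, this gives both lower bounds in (1.1).

## 4. Two giant gravitons, $D=2N+5$

We now take $A=\mathbb C[z_1,z_2]\otimes\Lambda[\theta]$. This is the direct summand of the physical complex with no $\theta_2$ or $\theta_3$. Write $\Psi=c(z)+\theta X(z)$, so that
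$$Qc=c^2,\qquad QX=[c,X].$$
The letters are the scalar $x=X(0)$ and the coefficients $c_\alpha,x_\alpha$ of the nonconstant monomials $z^\alpha$. We write $c_a,x_a$ for the coefficients of $z_a$, and $x_{ab}$ for that of $z_az_b$.

### 4.1 The theory on the giants

For each open word $w$ introduce an $m\times m$ matrix $T^w$ of the same parity. Put
$$\mathbf T=\sum_w w\otimes T^w,\qquad M=x+\mathbf T,$$
and write $T$ for the matrix attached to the empty word.

Separating the words that begin or end with $x$, we have
$$Q\mathbf T=Q_0\mathbf T+x\,\mathbf a+\mathbf b\,x .$$
Here $Q_0$ is the differential of $B_x$, and $\mathbf a,\mathbf b$ contain only nonempty open words. Define a derivation $\hat Q$ on the $T^w$ by
$$\hat Q\mathbf T=-Q_0\mathbf T+\mathbf T\mathbf a+\mathbf b\mathbf T .$$
With $\mathbf Q=Q+\hat Q$, this gives
$$\mathbf QM=M\mathbf a+\mathbf bM,\qquad \mathbf Q\,\mathrm{tr}\log(1+x^{-1}\mathbf T)=\mathrm{tr}(\mathbf a+\mathbf b). \tag{4.1}$$

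Let us check that $\hat Q^2=0$. We have
$$\hat Q^2\mathbf T=\mathbf Q^2M=M(\mathbf Q\mathbf a+\mathbf a^2)+(\mathbf Q\mathbf b-\mathbf b^2)M .$$
The first bracket contains nonempty open words, possibly followed by one $x$. The second contains such words, possibly preceded by one $x$. Replacing those $x$'s by $M-\mathbf T$ puts the right side in the form $Mu+vM+MyM$, with $u,v,y$ made of nonempty open words. The left side contains only open words. The terms with $x$ at both ends give $y=0$, and those with $x$ at one end then give $u=v=0$.

The linear and quadratic parts of $\hat Q$ therefore make $B_x$, with reversed parity, a differential associative algebra $\mathfrak a$. By section 2, $H(\mathfrak a)$ has the basis
$$1,\quad x_1,\quad x_2,\quad c_1,\quad c_2,\quad \iota(c_1c_2),\quad c_1c_2 .$$
Here $1$ denotes the empty word, which is not a unit of $\mathfrak a$. From $Qx_a=[c_a,x]$ we read off the products, up to a common sign:
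$$1*1=0,\qquad x_a*1=-1*x_a=c_a,\qquad x_a*x_b=c_ax_b-x_ac_b .$$
The combination $x_a*x_b+x_b*x_a$ is proportional to $Q_0x_{ab}$, and $x_1*x_2*1=\pm c_1c_2\neq0$. Hence $H(\mathfrak a)$ is the augmentation ideal of the exterior algebra on $1,x_1,x_2$. This is the algebra of the BMN sector.

Grade open words by length minus $z$-degree. This grading is additive under $*$, is raised by one by $Q_0$, and vanishes on $H(\mathfrak a)$. So the minimal model [21] has no higher products, and there is an $A_\infty$ quasi-isomorphism $H(\mathfrak a)\to\mathfrak a$. We choose it to respect the gradings and the $SL_2$ acting on $z$.

In concrete terms, this is a substitution of polynomials in BMN letters for the $T^w$. It commutes with the differentials and sends $T$ to a BMN scalar, which we also call $T$.

Let $G_m$ be the complex of finitely supported linear functionals on invariant polynomials in the $m\times m$ matrices $T^w$. Define $G_m^{\rm BMN}$ in the same way. We have $G_m\subset G_\infty$, and invariant polynomials act on $G_m$ by the transpose of multiplication.

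The substitution induces a quasi-isomorphism
$$G_m^{\rm BMN}\to G_m , \tag{4.2}$$
as one sees by filtering by the number of letters. This map commutes with the action of $\mathrm{tr}\,T^k$.

Finally, let $P$ be the complex of multi-traces in the original letters and $x^{-1}$. The logarithm in (4.1) pairs each $\mathrm{tr}(x^{-1}w_1\cdots x^{-1}w_k)$ with a nonzero multiple of $\mathrm{tr}(T^{w_1}\cdots T^{w_k})$. Therefore
$$b\otimes\zeta\mapsto b\,\langle\zeta,\det(1+x^{-1}\mathbf T)\rangle \tag{4.3}$$
identifies the vector space $C_\infty\otimes G_\infty$ with $P$.

By (4.1), setting the traces without $x^{-1}$ to zero is a chain map $\rho:P\to G_\infty$. We put $P_2=C_\infty\otimes G_2$. For $\mathcal O\in P_2$, the operator $(\det x)^2\mathcal O$ is polynomial at every rank, because $\det M$ is.

### 4.2 The SU(2) state and the operator

We use two published results about the SU(2) theory.

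1. There is no fortuitous class below level 24. At level 24 there is one, an SU(3) singlet $O_{24}$ in the BMN sector, with seven letters and $\theta$-degrees $(4,4,4)$ [5,6].
2. The product of $O_{24}$ with $\mathrm{tr}\,\phi_1^2$ is $Q$-exact [7].

We apply them to the theory on two giants. The second says that $\Delta\,O_{24}$ is exact, where $\Delta=(\mathrm{tr}\,T)^2-4\det T$.

In the SU(2) theory, $O_{24}$ is not the sum of a graviton, an exact operator and a multiple $\Delta y$. If it were, $y$ would be closed of level 20, so that $y$, and then $O_{24}$, would be a graviton class.

There is therefore an $SL_2$-invariant functional $\zeta\in G_2^{\rm BMN}$, with the charges of $O_{24}$, such that $\zeta(O_{24})=1$ and $\zeta$ kills

- every multi-trace that is closed at $m=\infty$, and
- the ideal generated by $\mathrm{tr}\,T$ and $\det T$.

The first property makes $\zeta$ a cycle, and makes it the boundary of some $SL_2$-invariant $\xi\in G_\infty^{\rm BMN}$. Every cycle kills $\Delta O_{24}$, while $\zeta(O_{24})=1$. Using (4.2), we obtain
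$$[\zeta]\notin\Delta\, H(G_2). \tag{4.4}$$

Next we correct the determinant so that it is closed. Let $\ell$ be the logarithm in (4.1), after the BMN substitution. Its variation $\mathbf Q\ell$ contains no $x^{-1}$. By (c), $H(B_\natural)$ injects into the cohomology of single traces with $x^{-1}$ allowed, since it injects into $S[x^{-1}]$.

By the Künneth formula, $\mathbf Q\ell=\mathbf Q\beta$ for some $\beta$ that is a sum of products of a trace in $B_\natural$ with a BMN trace. We take $\beta$ to be $SL_2$-invariant and to have the same weights as $\mathbf Q\ell$, so each of its terms has positive $z$-degree. Set
$$\mathcal O=\langle\zeta,e^{\ell-\beta}\rangle,\qquad \eta=\pm\langle\xi,e^{\ell-\beta}\rangle .$$
With the appropriate sign,
$$\mathcal O=Q\eta,\qquad\mathcal O\in P_2,\qquad\rho(\mathcal O)=\zeta .$$

Both $\mathcal O$ and $\eta$ have $z$-degrees $(4,4)$ and $\theta$-degree $-4$. Each $x^{-1}$ comes with at least one BMN letter, so a term of $\mathcal O$ contains at most seven $x^{-1}$'s and at most three $x$'s.

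Since $\zeta$ kills multiples of $\mathrm{tr}\,T^k$, no factor $\mathrm{tr}\,x^{k}$ with $k\ne0$ appears in $\mathcal O$. Setting these traces to zero commutes with $Q$, so we may drop them from $\eta$ as well.

The shift $x\to x+t$ commutes with $Q$. At rank $N$, expand at large $t$:
$$\det(x+t)^2\,\eta(x+t)=\sum_k O_N^{(k)}\,t^{-k-1}. \tag{4.5}$$
The coefficients lie in $C_N$. Applying $Q$ to the left side gives $\det(x+t)^2\mathcal O(x+t)$, which is a polynomial in $t$. Thus
$$QO_N^{(k)}=0\quad(k\ge0),\qquad QO_N^{(-1)}=f_N\equiv(\det x)^2\mathcal O .$$
Our operator is $O_N^{(0)}$. It has $\theta$-degree $2N-3$ and $z$-degree 8, so $D=2N+5$.

### 4.3 The operator is fortuitous

Restrict $f\in C_N$ to block-diagonal matrices whose last $1\times1$ block has $x=s$ and all other letters zero. Write the result as $\sum s^k\epsilon_kf$.

The maps $\epsilon_k:C_N\to C_{N-1}$ commute with $Q$ and with each other. They preserve graviton classes, because on multi-traces they come from the shift $\mathrm{tr}\,x^k\to\mathrm{tr}\,x^k+s^k$. We have $K_N=\ker\epsilon_0$. The map $\epsilon_1:K_{N+1}\to K_N$ is surjective, since under (3.1) its transpose is multiplication by the even variable $e_x$.

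The extra block multiplies $\det M$ by $\det(s+T)$. On operators $(\det x)^2\mathcal O'$ with $\mathcal O'\in P_2$, the first two maps therefore act as
$$\epsilon_0=\det T,\qquad\epsilon_1=\mathrm{tr}\,T+\det T\,\frac{\partial}{\partial\,\mathrm{tr}\,x}. \tag{4.6}$$
In particular, $\epsilon_0f_N=\epsilon_1f_N=0$.

We claim that for $N\ge40$ there is no $g\in K_N$ with $Qg=f_N$. Suppose there were. Choose $g'\in K_{N+2}$ with $\epsilon_1^2g'=g$, and put $f'=Qg'$. Then
$$Qf'=0,\qquad\epsilon_0f'=0,\qquad\epsilon_1^2f'=f_N,\qquad\epsilon_1^3f'=0 ,$$
and $f'$ has $\theta$-degree $2(N+2)-6$.

Parts (ii) and (iii) of the appendix give $f'=(\det x)^2\mathcal O'$ with $\mathcal O'\in P_2$. Part (i) turns the first three equations into identities in $P$:
$$Q\mathcal O'=0,\qquad\det T\cdot\mathcal O'=0,\qquad(\mathrm{tr}\,T)^2\,\mathcal O'=\mathcal O .$$
So $\rho(\mathcal O')$ is a cycle in $G_2$ with $\Delta\,\rho(\mathcal O')=\zeta$. This contradicts (4.4) and proves the claim.

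Because $\eta$ contains no $\mathrm{tr}\,x^k$, the extra block simply multiplies (4.5) by $(s+t)^2$. Hence
$$\epsilon_1O_N^{(0)}=2\,O^{(1)}_{N-1},\qquad\epsilon_0O_N^{(-1)}=O^{(1)}_{N-1}.$$
Suppose that $O_N^{(0)}$ were a graviton class, possibly zero. Then so would be $O_{N-1}^{(1)}$. Gravitons and exact operators both lift to closed operators at rank $N$, so $O_{N-1}^{(1)}=\epsilon_0h$ with $Qh=0$. But then $g=O_N^{(-1)}-h$ lies in $K_N$ and satisfies $Qg=f_N$, contrary to the claim. So $O_N^{(0)}$ is fortuitous.

This operator has level $4N+18$. We can lower the level by restoring $\theta_2$ and $\theta_3$. Label the Schur functors in (d) so that rows symmetrize the $z$'s. Our class is an $SL_2$ singlet of $z$-degree 8 and involves only one $\theta$. So $F_N$ contains a diagram $\lambda$ with $2N+5$ boxes, obtained from $(4,4)$ by adding at most one box to each row.

The diagram $\mu=(\lambda_1-3,\lambda_2-3)$ has at most four boxes, and $\lambda/\mu$ has at most three boxes in each row. Filling $\mu$ with $z$'s and $\lambda/\mu$ with the three $\theta$'s gives a nonzero vector with $D_z\le4$ [18]. We conclude that

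*for every $N\ge40$ there is a fortuitous class with $D=2N+5$ and $j\le4N+14$.*

This completes the proof of (1.1).

## 5. Discussion, relation to the giant graviton expansion

In the one-loop BPS sector, the inclusion of supergravity states in the Hilbert space is exhaustive up to degree $2N+2$, and at large $N$ it fails to be exhaustive by degree $2N+5$. Between degrees $N+1$ and $2N+2$, trace relations remove graviton states but create no new ones.

This information is not visible in the giant graviton expansion of the index [11], where a new state cannot be told apart from a missing state of the opposite statistics. That expansion does predict how the charges of the gauge theory are exchanged with those on the giants. Section 4.1 realizes the exchange on complexes: the sector with one scalar and two derivatives becomes the BMN sector.

The constructions of [8,10] place the SU(2) state on two of the original branes and dress it with the other $N-2$. We place it on two giants, where the dressing costs only two determinants. For $N\ge40$ the resulting states lie below the extrapolation $6N+12$ of the BMN thresholds found in [9].

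Three questions remain open. We have not decided which of the three values in (1.1) is $D_*$. The operator $O_N^{(0)}$ is closed for all $N$, and the condition $N\ge40$ comes from crude estimates in the appendix, so it may be fortuitous at much smaller rank. Finally, one would like to know whether it stays BPS beyond one loop.

## 6. Appendix

We polarize in the letters other than $x$, so that they can be treated as distinct matrices $Y_1,\dots,Y_l$. In $z$-degree 8 we have $l\le8$.

An element of $P$ is then a collection of functions $F_\pi(u_1,\dots,u_l)$, one for each $\pi\in S_l$. They are Laurent polynomials in the $u$'s and polynomials in the traces $\mathrm{tr}\,x^k$, $k\ne0$. At rank $n$, with $x=\mathrm{diag}(s_1,\dots,s_n)$, the element takes the value
$$\sum_\pi\sum_{i_1,\dots,i_l}F_\pi(s_{i_1},\dots,s_{i_l})\prod_a(Y_a)_{i_ai_{\pi(a)}} .$$
Given a monomial in the entries of the $Y$'s, we call an index a *spectator* if it does not occur in that monomial.

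**(i)** *A nonzero element of $P$ is nonzero at large rank. If $l\le8$ and each term has at most 18 letters $x^{-1}$ and 13 letters $x$, then rank $n\ge39$ suffices.*

The coefficient of $\prod(Y_a)_{a\,\pi(a)}$ is $F_\pi(s_1,\dots,s_l)$. Products of at most $r$ power sums are linearly independent when there are at least $r$ spectators. Under the stated bounds $r\le31\le n-l$.

**(ii)** *Let $n\ge39$. Suppose $f\in C_n$ has $z$-degree 8 and $\theta$-degree $2n-6$, and $\epsilon_0f=\epsilon_1^3f=0$. Then $f=(\det x)^2\mathcal O'$, where each term of $\mathcal O'\in P$ has at most 18 letters $x^{-1}$ and 12 letters $x$.*

Consider the coefficient in $f$ of any monomial in the $Y$'s. In each of its terms, no spectator eigenvalue has exponent zero and at most two have exponent one. After dividing by $\prod s_i^2$, the negative exponents therefore sum to at most $2\cdot8+2=18$ in absolute value. The total degree is at most $-6$, so the positive exponents sum to at most 12.

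The coefficient is symmetric in the spectators. It can thus be written in terms of their power sums, and hence of the $\mathrm{tr}\,x^k$, within the same bounds. The monomials with $l$ distinct indices now define the $F_\pi$, and so define $\mathcal O'$.

It remains to show that all coefficients of $f/(\det x)^2-\mathcal O'$ vanish. We use descending induction on the number of distinct indices. Suppose that $i$ occurs more than once as a row index. Choose a spectator $i'$ and set $s_{i'}=s_i$.

The coefficients now form a $GL_2$-invariant tensor in the indices $i,i'$, which is a combination of permutations. Its component with all these indices equal to $i$ is the sum of the components in which the first row index, and any one column index, are changed to $i'$. Those components have more distinct indices, so they vanish.

Our coefficient therefore vanishes at $s_i=s_{i'}$ for at least 31 spectators. Its exponents in $s_i$ lie between $-18$ and 12, so it is zero.

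**(iii)** *The element $\mathcal O'$ of (ii) lies in $P_2$.*

Let $k\le18$ be the largest number of $x^{-1}$'s in a term of $\mathcal O'$. Using (4.3), write that part as $\sum b_i\otimes\zeta_i$ with the $b_i$ linearly independent.

Take $x=t\,x'\oplus x''$, with blocks of sizes 18 and $n-18$, and extract the coefficient of $t^{-k}$. This replaces $x^{-1}$ by $x'^{-1}\oplus0$ and $x$ by $0\oplus x''$. Each open word $w$ then enters through its upper left block $Y_w$, with $Y_\emptyset=1$.

The $GL_{n-18}$ invariants are generated by loops in the second block, and by paths that start and end in the first block without otherwise visiting it. Loops are labelled by $B_\natural$ and paths by nonempty open words. They are related triangularly to the full traces and the $Y_w$. They satisfy no relations involving at most $20<n-18$ letters [16]. So we may treat the traces and the $Y_w$ as independent.

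Since $(\det x)^2\mathcal O'$ is polynomial, it follows that each
$$(\det x')^2\Big\langle\zeta_i,\det\Big(1+\sum_w x'^{-1}Y_w\otimes T^w\Big)\Big\rangle$$
is polynomial in $x'$. Multiplying $x'$ and all the $Y_w$ on the left by a common matrix shows that this remains true for arbitrary $Y_\emptyset$.

By the Cauchy formula, the matrix elements of $x'^{-1}$ in the representation $\lambda\vdash k$ are paired with the block of $\zeta_i$ labelled by the transpose of $\lambda$. Since $k\le18$, every nonzero block contributes. These matrix elements, multiplied by $(\det x')^2$, are polynomial only if $\lambda_1\le2$, and different $\lambda$ cannot cancel.

So $\zeta_i$ is supported on diagrams with at most two rows, which means $\zeta_i\in G_2$. Subtracting this part of $\mathcal O'$ and repeating with smaller $k$ proves (iii).
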